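# Exact Period Doubling Threshold, and Absence of a Reverse Recovery Cutoff, of the Driven Diode Resonator

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the exact condition for period doubling in the driven series resistor-inductor-diode (RLD) circuit, for a class of diodes containing both the charge-control model of reverse recovery and the piecewise linear capacitor model. One explicit number $\Lambda$ decides the question. If $\Lambda<0$, no drive of any amplitude, frequency or waveform produces period doubling or chaos. If $\Lambda>0$, a DC-biased sinusoid produces period doubling. For the charge-control diode with carrier lifetime $\tau$ and junction capacitance $C$, this requires $\tau$ to exceed about $9.1RC$. The admissible resonant frequencies then form a single interval, which for long lifetimes is $\pi RC/\tau^2\lesssim\omega_0\lesssim0.573/RC$. The upper cutoff is therefore set by $RC$, and not by the reverse recovery rate. We prove that sinusoidal drive also produces chaos at frequencies arbitrarily far above that rate, and that period-two responses survive there when carrier diffusion is treated in full.

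## I. Introduction

The RLD circuit gave some of the earliest laboratory evidence for the period doubling route to chaos [1,2]. Two families of lumped models reproduce its bifurcation diagrams. One gives the diode a reverse recovery time $\tau_{RR}$ [3]. The other gives it a nonlinear capacitance, in the simplest case a piecewise linear capacitor (PLC) [4,5]. Moraes and Anlage [6] argued from measurement and simulation that both families rest on charge storage, and that this storage is essential for chaos. They also reported that period doubling disappears at frequencies far above $1/\tau_{RR}$.

This leaves open how much storage is needed, and what removes period doubling at high frequency. Carroll and Pecora [7] and Hellen [8] mapped the onset for particular circuits by computation and experiment. Sufficient conditions for a unique steady state of a forced oscillator follow from linear estimates [9,10], and the exact stability criterion for planar linear systems under arbitrary switching is known [11–13]. However, as Haraux notes [10], a sharp linear estimate need not be sharp for the nonlinear oscillator, where the switching is dictated by the response to the drive. Our main step is to show that in the RLD circuit a biased sinusoid realizes the worst possible switching exactly.

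Section II introduces the time scales and the linear criterion. Section III proves that this criterion is the threshold for sinusoidal drive, and Section IV evaluates it. Section V treats chaos and carrier diffusion. Sections VI and VII compare the results with Ref. [6] and state their limits.

All results are analytical. The diode holds a charge $q$, develops a voltage $V(q)$, and loses charge at the rate $J(q)$. With total series resistance $R$,

$$L\dot I=E(t)-RI-V(q),\qquad \dot q=I-J(q).\tag{1}$$

We call the diode *two-state* if

$$(V',J')=(1-\theta)\,(1/C,\;0)+\theta\,(1/C_1,\;1/\tau).\tag{2}$$

Here $\theta(q)\in[0,1]$ is continuous or a unit step, and tends to $0$ as $q\to-\infty$ and to $1$ as $q\to+\infty$. We allow $C<C_1\le\infty$ and $0<\tau\le\infty$, with $C_1$ and $\tau$ not both infinite. There are two main examples:

- The PLC has $\tau=\infty$ and a step for $\theta$.
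- The charge-control diode has $q=CV+\tau J$ and $J=I_s(e^{V/V_T}-1)$. It satisfies Eq. (2) with $C_1=\infty$ and $\theta=\tau J_V/(C+\tau J_V)$, where $J_V=dJ/dV$. Its recovery time is proportional to $\tau$ and depends on the past current through $q$.

## II. Time Scales

The circuit has the rates $\omega_0=2\pi f_0=(LC)^{-1/2}$, $\gamma=R/L$ and $1/\tau$. We use the ratios

$$Q=\frac{\omega_0}{\gamma}=\frac1{\omega_0RC},\qquad n=\frac{\tau}{RC},\qquad \sigma=\gamma\tau=\frac n{Q^2}.$$

With $w=I+\gamma q$, Eq. (1) becomes

$$\dot q=w-F(q),\qquad \dot w=E/L-G(q),\tag{3}$$

where $F=\gamma q+J$ and $G=V/L+\gamma J$. Put $p=F'$ and $k=G'$. The difference $(x,y)$ of two solutions with the same drive obeys

$$\dot x=y-p(t)x,\qquad \dot y=-k(t)x,\tag{4}$$

with $p$ and $k$ averaged between the two charges. Suppose that $(p,k)$ stays in a compact convex set $K$ in the open positive quadrant. For a two-state diode, $K$ is the segment from $(p_0,k_0)=(\gamma,\omega_0^2)$ to $(p_1,k_1)=(\gamma+1/\tau,\;1/LC_1+\gamma/\tau)$.

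The slope $u=y/x$ satisfies $\dot u=-P$, where $P=u^2-pu+k$, while $\ln|x|$ grows at the rate $u-p$. The largest logarithmic gain over a half turn is therefore

$$\Lambda=\mathrm{p.v.}\!\int_{-\infty}^{\infty}\ \sup_{(p,k)\in K,\;P>0}h\;du,\qquad h=\frac{u-p}{P},\tag{5}$$

with $\sup\emptyset=-\infty$. We say that the circuit *entrains* if, under every drive, any two solutions approach each other exponentially. For a periodic drive, comparing a solution with its own time shift then shows that all solutions converge to one response with the period of the drive.

The following lemma is the known worst-case criterion [11–13]. We include a short proof.

**Lemma 1.** *If $\Lambda<0$, the circuit entrains. If $\Lambda>-\infty$, then for every $u$ some point of $K$ has $P>0$.*

*Proof.* Fix a unit of time and write $x=\varrho\sin\phi$, $y=\varrho\cos\phi$. Then

$$\dot\phi=\Omega=P(\cot\phi)\sin^2\phi,\qquad \dot\varrho/\varrho=N=(1-k)\sin\phi\cos\phi-p\sin^2\phi .$$

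Let $H(\phi)=\sup\{N/\Omega:\Omega>0\}$. Since $\ln\varrho=\ln|x|+\frac12\ln(1+u^2)$, we have $\Lambda=\int_0^\pi H\,d\phi$.

If $\Omega=0$, then $N$ is an eigenvalue of a matrix with trace $-p$ and determinant $k$, so $N<0$. At each $\phi$, the compact convex set of pairs $(\Omega,N)$ can thus be strictly separated from the ray $\Omega=0$, $N\ge0$. Hence the numbers $\eta$ such that

$$N-\eta\,\Omega<0\quad\text{throughout }K\tag{6}$$

form a nonempty open interval with lower end $H(\phi)$. Condition (6) is open in $(\phi,\eta)$. So $H$ is upper semicontinuous, and a partition of unity gives a continuous $\pi$-periodic solution $\eta_0(\phi)$ of (6).

Let $\Lambda<0$. Semicontinuity gives a continuous periodic $\eta_1>H$ with negative integral, and $\eta=\min(\eta_0,\eta_1)$ still solves (6). Near $\phi=0$ we have $\Omega>0$ throughout $K$, so we may raise $\eta$ there until its integral is zero. Then $W=\varrho\exp(-\int_0^\phi\eta)$ is single valued and comparable with $\varrho$, and $\dot W/W=N-\eta\Omega\le-c<0$.

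Finally, suppose $\Omega\le0$ throughout $K$ at some $\phi_0$. Then $\Omega\le c_1|\phi-\phi_0|$ nearby, and (6) gives $H\le\eta_0-c_2/|\phi-\phi_0|$ with $c_2>0$. Hence $\Lambda=-\infty$. ∎

## III. The Period Doubling Threshold

**Theorem 1.** *Consider the RLD circuit with a two-state diode.*

*(a) If $\Lambda<0$, the circuit entrains, so no periodic drive gives period doubling or chaos.*

*(b) If $\Lambda>0$, there is a continuous one-parameter family of drives $E_0+E_1\cos(2\pi ft+\chi)$ along which an initially stable period-one response acquires a Floquet multiplier below $-1$, and period-two responses bifurcate from it.*

Part (a) is Lemma 1. We prove (b) in three steps.

### A. The Worst Switching Sequence

Along the segment $K$ one finds

$$\frac{\partial h}{\partial\theta}=\frac{D(u)}{P^2},\qquad D(u)=(k_0-k_1)u+p_0k_1-p_1k_0 .\tag{7}$$

A real root of $P$ lies in $(0,p)$, so $h\to-\infty$ as $P\to0^+$. By Lemma 1, some $\theta$ has $P>0$ at each $u$. Therefore $\theta=1$ has $P>0$ and maximizes $h$ wherever $D\ge0$, and $\theta=0$ does so wherever $D\le0$.

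If $D$ did not change sign, $\Lambda$ would be the logarithmic gain of a single damped linear state, which is negative. So $D$ changes sign at one slope $u_*$. Call the maximizing state A for $u>u_*$, and B for $u<u_*$.

Start Eq. (4) at $(x,y)=(0,1)$. Use state A until the slope has fallen to a value $s$, at time $t_1$. Then use state B until $x$ returns to zero, at time $T$. This gives

$$x>0\ \text{ on }(0,T),\qquad y(T)=\lambda=-e^{\Lambda(s)},\qquad \Lambda(u_*)=\Lambda .$$

Repeated periodically, this switching has the multipliers $\lambda$ and $\mu$, with $\lambda\mu=\exp(-\int_0^Tp\,dt)\in(0,1)$. Both are negative, so neither equals $1$.

Now increase $s$ from $u_*$. Either $s$ approaches a root of $P$ for state B and $\Lambda(s)\to-\infty$, or $s\to\infty$ and $\Lambda(s)$ tends to the negative value for state B alone. We can therefore stop at a value $s_0$ where $\Lambda(s_0)$ is slightly negative and both multipliers lie in $(-1,0)$. At $s=u_*$ we have $\lambda<-1<\mu$.

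### B. Realization by a Sinusoid

For a given $s\in[u_*,s_0]$, keep the periodic switching just described and consider the linear system

$$\dot q=w-p(t)q,\qquad \dot w=-k(t)q+e(t),\tag{8}$$

$$e(t)=e_0+e_c\cos(2\pi t/T)+e_s\sin(2\pi t/T).$$

Since $1$ is not a multiplier, there is a unique $T$-periodic solution. It is linear in $(e_0,e_c,e_s)$. The two conditions $q(0)=q(t_1)=0$ can therefore be met by some $e\not\equiv0$. The issue is whether this $q$ has the signs that the switching requires.

**Lemma 2.** *For any such $e$, the only zeros of $q$ in $[0,T)$ are $0$ and $t_1$, and both are simple.*

*Proof.* Let $(x,y)$ be the homogeneous solution of Section III A, and set

$$\mathcal W=(xw-yq)\exp\Big(\int_0^tp\Big).$$

Equations (4) and (8) give

$$\dot{\mathcal W}=x\,e(t)\exp\Big(\int_0^tp\Big),\qquad \mathcal W(0)=\mathcal W(T)=0 .$$

On $(0,T)$ we have $x>0$, and $e$ has at most two zeros. By Rolle's theorem, $\mathcal W$ has at most one zero in $(0,T)$, and such a zero is simple.

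The ratio $z=q/x$ has $\dot z=(xw-yq)/x^2$. So $z$ either has no critical point in $(0,T)$, or has exactly one, which is a strict extremum. Its limits at the two ends are

$$z(0)=w(0),\qquad z(T)=w(0)/\lambda .$$

If $w(0)=0$, then $z$ vanishes at $0$, $t_1$ and $T$, which requires two critical points. Hence $\dot q(0)=w(0)\ne0$.

Since $\lambda<0$, the two end values have opposite signs. A function with these end values and at most one critical point, an extremum, has exactly one zero, and that zero is simple. It is $t_1$. ∎

Because $w(0)\neq0$ for every nonzero choice of $e$, the choice is unique up to a factor. We normalize it by $w(0)=\pm1$, and it then depends continuously on $s$. Choose the sign so that $q>0$ on the interval where $\theta=1$, and hence $q<0$ where $\theta=0$.

Then $(q,w)$ solves the *nonlinear* Eq. (3) with $E=Le$ and $\theta$ a unit step at $q=0$. That vector field is continuous, so the multipliers of this response are exactly $\lambda$ and $\mu$.

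### C. Return to the General Diode

Apply the drive $\mathcal ALe(t)$ to the given diode, and divide $(q,w)$ by $\mathcal A$. As $\mathcal A\to\infty$, the vector field converges to that of the step diode, uniformly on bounded sets. Its derivative stays bounded and converges for $q\neq0$. The zeros of $q$ are simple, so the stroboscopic maps $\Phi$ converge in $C^1$ near the fixed points found above, uniformly in $s$.

Fix a large $\mathcal A$. Since $1$ is not a multiplier, the fixed points persist as a continuous, locally unique branch. The branch is stable at $s_0$ and has multipliers $\lambda<-1<\mu$ at $u_*$.

The index of the fixed point for $\Phi^2$ is the sign of $\det(1-D\Phi)\det(1+D\Phi)$, which differs at the two ends. By homotopy invariance of the degree, for each small $\delta$ there is an $s$ for which $\Phi^2$ has a fixed point at distance $\delta$ from the branch. By local uniqueness it is not fixed by $\Phi$, so it has period two. As $\delta\to0$, these points accumulate at a point of the branch with multiplier $-1$. This proves Theorem 1. ∎

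## IV. Dependence of the Threshold on Lifetime and Inductance

In the variable $v=u-\gamma=\delta I/x$, where $\delta I$ is the current perturbation, the integrand of Eq. (5) is

$$h=\frac{v-J'}{v^2+(\gamma-J')v+V'/L}.\tag{9}$$

For $Q>1/2$ we write $\nu=\sqrt{4Q^2-1}$.

### A. Closed Forms

Consider the charge-control diode with $Q>1/2$ and $n>1$. Put $r=1-1/n$ and $m=1-r(1-\sigma)$. Equation (7) gives $D=\omega_0^2(rv-1/\tau)$. The worst sequence is thus forward conduction until $v=v_*=1/(r\tau)$, followed by reverse bias.

In the forward state,

$$\delta I=e^{-\gamma t},\qquad \frac{x}{\delta I}=\tau\,\frac{1-e^{-(1-\sigma)t/\tau}}{1-\sigma}.$$

The switch therefore occurs at $t_1=\tau\ln m/(\sigma-1)$, where $\delta I=m^{\sigma/(1-\sigma)}$.

In the reverse state, $\zeta=\delta I+(1+i\nu)\gamma x/2$ obeys $\dot\zeta=(-1+i\nu)\gamma\zeta/2$. It starts at $\delta I\,[1+(1+i\nu)\sigma r/2]$, whose squared modulus is $nm\,\delta I^2$. The half turn ends when $\arg\zeta=\pi$. Hence

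$$\boxed{\;2\Lambda=\frac{1+\sigma}{1-\sigma}\ln m+\ln n-\frac2\nu\Big[\pi-\arctan\frac{\nu\sigma r}{2+\sigma r}\Big]\;}\tag{10}$$

with the value at $\sigma=1$ defined by continuity.

For the PLC with $Q>1/2$, the switch is at $v=0$. Direct integration of Eq. (9) gives

$$\Lambda=\frac12\ln\frac{C_1}{C}-\frac{\arctan\nu_1}{\nu_1}-\frac{\pi-\arctan\nu}{\nu},\tag{11}$$

where $\nu_1^2=4L/(R^2C_1)-1$. The middle term is continued analytically when $\nu_1^2\le0$.

Equation (10) as $\tau\to\infty$ and Eq. (11) as $C_1\to\infty$ have the same limit,

$$\Lambda_\infty(Q)=\ln Q-\frac{\pi-\arctan\nu}{\nu}.\tag{12}$$

This function is increasing and vanishes at $Q_*\approx1.745$. The number $Q_*^2$ is a classical constant of the damped Hill equation [14].

### B. The Period Doubling Window

**Theorem 2.** *Consider the charge-control diode.*

*(a) For $Q>Q_*$, Eq. (10) vanishes at exactly one value $n=n_c(Q)>1$, and $n_c\ge4$. A biased sinusoid gives period doubling if $Q>Q_*$ and $n>n_c(Q)$. The circuit entrains if $Q\le Q_*$ or $n<n_c(Q)$.*

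*(b) For fixed $R$, $C$ and $\tau$, the inductances with $\Lambda>0$ form a single interval, which is nonempty exactly when $n>n_*=\inf n_c$. As $n\to\infty$, its ends satisfy*

$$\omega_0\sim\frac{\pi RC}{\tau^2}\qquad\text{and}\qquad \omega_0\sim\frac1{Q_*RC}.\tag{13}$$

*Proof of (a).* Let $Q>1/2$ and $n>1$. The reverse integrand does not involve $\tau$. For $v>v_*$, the forward integrand is $v^{-1}[1-\gamma/(v+\gamma-1/\tau)]$, which increases strictly with $\tau$. So $\Lambda$ increases strictly with $n$, from $-\pi/\nu$ at $n=1$ to $\Lambda_\infty(Q)$. Together with Theorem 1, this settles that range.

Next let $n<4$, and consider the form $\omega_0^2x^2+\delta I^2+2\epsilon x\,\delta I$. Half its time derivative is

$$-(\gamma-\epsilon)\delta I^2-\epsilon\gamma x\,\delta I-\epsilon\omega_0^2x^2\quad\text{at }\theta=0,$$

$$-\gamma\,\delta I^2+\omega_0^2x\,\delta I-\omega_0^2x^2/\tau+O(\epsilon)\quad\text{at }\theta=1 .$$

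Both are negative definite for small $\epsilon>0$, the second because $n<4$. The derivative is affine in $\theta$, so the circuit entrains. By Theorem 1(b), this also shows $n_c\ge4$.

It remains to treat $Q\le1/2$ with $n\ge1$. We prove more: the circuit entrains for $Q<Q_*$ and $n\ge1$ even if the junction capacitance varies with voltage, provided it is bounded and at least $C$. Lowering $C$ if necessary, we may assume $1/2<Q<Q_*$.

Now $J'=\theta/\tau$ and $V'/L\le(1-\theta)\omega_0^2$. For $v>0$, Eq. (9) gives $h\le1/(v+\gamma)$. For $v<0$, put $P_0=v^2+\gamma v+\omega_0^2$. Then

$$(v-J')P_0-vP=v(\omega_0^2-V'/L)-J'(\gamma v+\omega_0^2)\le\theta\omega_0^2(rv-1/\tau)\le0,$$

so $h\le v/P_0$. Integrating these two bounds gives $\Lambda\le\Lambda_\infty(Q)<0$, and Lemma 1 applies.

*Proof of (b).* Take $n\ge4$, measure time in units of $\tau$, and vary $\sigma\in(0,4n)$, which corresponds to $Q>1/2$. Define $B=v^2/(v+n)$ for $v<v_*$, and $B=v-1$ for $v>v_*$. This function does not depend on $\sigma$. The maximal integrand is $B/[v(\sigma+B)]$, so

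$$\Lambda=-\sigma\;\mathrm{p.v.}\!\int\frac{dv}{v\,(\sigma+B)} .$$

Suppose $\Lambda$ vanished at three distinct values $\sigma_j$. By partial fractions, $\mathrm{p.v.}\int g(B)\,dv/v$ would vanish for

$$g(B)=\frac{(B-B_1)(B-B_2)}{\prod_j(\sigma_j+B)},\qquad B_1=\frac1{n-1}<B_2=\frac{\sqrt n}{1+\sqrt n}.$$

We show that this integral is positive. For $v<-n$ we have $B\le-4n$, so $g/v>0$.

For $v>-n$, each $B>0$ is attained at two points $v_+>0$ and $-v_-<0$. This range contributes $\int_0^\infty g(B)\,d\ln(v_+/v_-)$. There are two cases:

- For $B<B_1$, we have $(v_+-v_-)^2/(v_+v_-)=B/n$, so $v_+/v_-$ increases.
- For $B>B_1$, we have $v_+=B+1$ and $B=v_-^2/(n-v_-)$. The derivative of $\ln(v_+/v_-)$ then has the sign of $B-1+v_-/n$, which is increasing and vanishes at $B_2$.

Thus $d\ln(v_+/v_-)$ has the sign of $g$, and the integral is positive. This contradiction shows that $\Lambda$ has at most two zeros.

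Moreover, $\Lambda<0$ for $Q\le Q_*$, and Eq. (10) gives $2Q\Lambda\to-\pi$ as $Q\to\infty$. So the set where $\Lambda>0$ is a single interval or is empty.

Any fixed $Q>Q_*$ lies in this interval for large $n$, which gives the upper end in Eq. (13). For the lower end, set $Q=n^2/\xi$ with $\xi$ fixed. Equation (10), with $nm=1+nr\sigma$, gives $2Q\Lambda\to\xi-\pi$ as $n\to\infty$. That end is therefore at $Q\sim n^2/\pi$. ∎

Evaluating Eq. (10) gives $n_c\approx9.14$, $9.13$ and $9.14$ at $Q=6$, $6.6$ and $7$. The window thus opens at $n_*\approx9.1$, where $\omega_0\tau\approx1.4$.

Lengthening the lifetime never closes the window. Throughout the family of drives in Section III, the period is at most $\tau\ln m/(\sigma-1)+2\pi/(\nu\gamma)$, which grows only logarithmically with $\tau$. For every $Q>Q_*$, period doubling therefore occurs at arbitrarily large $f\tau$.

## V. Chaos and Diffusive Storage at Long Lifetimes

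Chaos also persists at large $f\tau$. The argument adapts the horseshoe of the bouncing ball [15], using the contraction method of Ref. [16].

**Theorem 3.** *There is a constant $Q_0$ with the following property. If the charge-control circuit has $Q\ge Q_0$ and $\omega_0\tau\ge Q_0$, then for all large $E_1$ the drive $E_1(\cos\omega_0t-1/10)$ produces a horseshoe. That is, the return map to $q=0$, $\dot q<0$ has an invariant set on which it is the full shift on two symbols.*

*Proof.* Use $1/\omega_0$ as the unit of time, and rescale as in Section III C. In the limit $E_1,Q,\omega_0\tau\to\infty$,

$$\ddot q+\min(q,0)=\cos t-1/10 .$$

Let $q$ cross zero downward at time $t$, with $\dot q-\sin t=-U$ and $U$ large. The reverse phase lasts $\pi+O(1/U)$. By variation of constants, the quantity $\dot q-\sin t$ at its end is

$$U'=U-\frac\pi2\cos t+O(1/U).$$

In the forward phase this quantity falls at the constant rate $1/10$. That phase therefore lasts $20U'+O(1/U)$, and ends with the value $-U'+O(1/U)$. All crossings are transverse, and the error estimates also hold for first derivatives.

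Put $\Pi=20U+\pi-2\pi\ell$, with $\ell$ a large integer, and let $\vartheta$ be the drive phase at the crossing. The return map is

$$\Pi'=\Pi-10\pi\cos\vartheta+\epsilon_1,\qquad \vartheta'=\vartheta+\Pi'+\epsilon_2,$$

where $\epsilon_{1,2}$ are $C^1$-small on $|\vartheta|\le\pi$, $|\Pi|\le7$. Fix $\ell$. By transversality, the errors remain $C^1$-small when $1/Q$ and $1/\omega_0\tau$ are below a fixed constant and $E_1$ is large.

For any two-sided sequence of signs, write the orbit equations as

$$\Pi_{j+1}=\vartheta_{j+1}-\vartheta_j-\epsilon_2,\qquad \vartheta_j=\pm\arccos\frac{\Pi_j-\Pi_{j+1}+\epsilon_1}{10\pi}.$$

The right sides preserve the stated bounds. They contract the norm $\sup_j\max(|\vartheta_j|,|\Pi_j|/3)$ by a factor below $3/4$. Each sign sequence thus determines exactly one orbit, which depends continuously on the sequence. Different sequences give different orbits. ∎

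Moraes and Anlage stress that real storage is diffusive and depends on frequency. For a long-base diode, the diffusion equation gives

$$I=C\dot V+Y(d/dt)\,J,\qquad Y(s)=\sqrt{1+s\tau},\qquad J=I_s(e^{V/V_T}-1),$$

where $Y$ acts on periodic signals harmonic by harmonic. The same two ratios $Q$ and $n$ control this model. Part (a) below is a passivity argument of the circle criterion type [17]. Part (b) uses the mechanism of the parametric frequency divider [18].

**Theorem 4.** *Consider the long-base diode.*

*(a) If $Q\le3$ or $\tau\le8RC$, no periodic drive has a subharmonic response of any order.*

*(b) There is a constant $Q_1$ such that, whenever $Q\ge Q_1$ and $\omega_0\tau\ge1$, some biased sinusoid with $f$ near $2f_0$ has a period-two response.*

*Proof.* (a) Let $Z(s)=(R+Ls)/(1+RCs+LCs^2)$. For two responses with a common period, the harmonics of their difference obey $\delta V_j=-Z_jY_j\,\delta J_j$. By Parseval's identity,

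$$\langle\delta V\,\delta J\rangle=-\sum_j\mathrm{Re}(Z_jY_j)\,|\delta J_j|^2 .$$

Since $J$ is strictly increasing in $V$, the left side is positive unless $\delta V\equiv0$. So $\mathrm{Re}\,ZY\ge0$ at all frequencies forces every periodic response to equal its own shift by one drive period.

Put $\xi=\omega/\omega_0\ge0$ and $\psi=\arg Y=\frac12\arctan\omega\tau$. The condition $\mathrm{Re}\,ZY\ge0$ reads

$$Q\,\xi\,(1-Q^{-2}-\xi^2)\tan\psi\le1 .$$

This is automatic for $Q\le1$. For $Q>1$, the bound $\tan\psi\le1$ shows that the left side is at most $2Q(1-Q^{-2})^{3/2}/3\sqrt3$, which is below $1$ for $Q\le3$. The bound $\tan\psi\le\omega\tau/2$ shows that it is at most $n/8$.

(b) Let $\omega=\omega_0(1+d/Q)$. We seek $V=V_0+V_T(a+a_h)$, where

$$a=\alpha\cos(2\omega t+\chi)+b\cos\omega t$$

and $a_h$ contains only harmonics $|j|\ge3$. The equations for $j=0,\pm2$ merely determine the bias, amplitude and phase of the drive. The remaining ones are

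$$(a+a_h)_j=-\frac\kappa Q\,\hat Z_j\hat Y_j\,(e^{a+a_h})_j .$$

Here $\hat Z=\omega_0CZ$ and $\hat Y=Y/|Y(i\omega)|$. The number $\kappa=QI_se^{V_0/V_T}|Y(i\omega)|/(\omega_0CV_T)$ can be given any positive value by the choice of $V_0$.

Keep $\kappa$ and $d$ bounded. For $|j|\ge3$ we have $|\hat Y_j|\le|j|^{1/2}$ and $\hat Z_j=O(1/|j|)$, uniformly in $\tau$. For large $Q$, contraction in the algebra of absolutely convergent Fourier series gives $a_h=O(1/Q)$, continuous in $(\kappa,d)$.

Since $1/\hat Z_1=(1+2id)/Q+O(Q^{-2})$, the equation for $j=1$ becomes

$$1+2id+\kappa\Gamma=O(1/Q),\qquad \Gamma=\frac2b\,e^{i\psi_0}(e^a)_1,\tag{14}$$

where $\psi_0=\arg Y(i\omega_0)\in[\pi/8,\pi/4)$.

Choose $\chi=\pi-\psi_0$. As $b\to0$, $\mathrm{Re}\,\Gamma\to\mathcal I_0(\alpha)\cos\psi_0-\mathcal I_1(\alpha)$, where $\mathcal I_{0,1}$ are modified Bessel functions. Their ratio tends to $1$ as $\alpha\to\infty$. We can therefore fix $\alpha$ and a small $b>0$ so that $\mathrm{Re}\,\Gamma\le-c<0$ for all $\psi_0$.

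The left side of Eq. (14) is then an invertible affine function of $(\kappa,d)$, and its zero has $\kappa>0$. Brouwer's theorem solves Eq. (14) for all $Q$ above a constant independent of $\tau$. Since $b\ne0$, the response has twice the period of the drive. ∎

## VI. Discussion

Equations (10) and (11) make the unification proposed in Ref. [6] quantitative. The recovery model and the PLC obey one criterion, and they share the limit (12). When the junction capacitance is constant, charge storage is indeed essential, and the amount needed is $\tau>n_c(Q)RC$.

The two ends of the window (13) have geometric mean $1.34/\tau$. This agrees with the observation that period doubling is readily found near the recovery rate. The window does not end there, however. Its upper edge is at $\omega_0\tau\approx0.573\,n$, which can be arbitrarily large.

In the survey of Ref. [6], $f_0$ was raised by reducing $L$ at fixed $R$. Each tenfold increase in $f_0\tau_{RR}$ was thus also a tenfold decrease in $Q$. Table I lists the resulting values. Every circuit with $Q\ge12$ was chaotic, and none with $Q\le5.5$ was. The product $f_0\tau_{RR}$ does not separate the data in this way, since both outcomes occur at $f_0\tau_{RR}\sim10$.

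This comparison is only indicative. The frequencies are nominal, and we have ignored the source impedance. The quiet circuits at $Q=5.5$ and $2.3$ do not contradict Theorem 1(b), which requires a suitable bias and a large amplitude. The doubling seen in the NTE610 lies inside the range excluded by Theorem 4(a), but that diode is a varactor, whose junction capacitance is far from constant. A direct test would raise $f_0$ while lowering $R$, so as to hold $Q$ fixed.

Our results have the following limits:

- The exact threshold applies to two-state diodes without breakdown, and we do not decide the borderline case $\Lambda=0$.
- We do not determine whether the period-two responses or the horseshoe are attracting.
- For sinusoidal chaos, and for the long-base diode, we bound the threshold on both sides but do not locate it.

## VII. Conclusions

A biased sinusoid is as effective as any waveform at producing period doubling in the RLD circuit with a two-state diode. The threshold over all drives is therefore the explicit condition $\Lambda=0$. For the charge-control diode, period doubling requires $\tau$ to exceed about $9.1RC$ and $Q$ to exceed about $1.745$, and it occupies a single interval of resonant frequencies. In these models a long recovery time suppresses neither period doubling nor chaos. The high frequency cutoff comes from the loss of quality factor.

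## References

1. P. S. Linsay, Phys. Rev. Lett. **47**, 1349 (1981).
2. J. Testa, J. Pérez and C. Jeffries, Phys. Rev. Lett. **48**, 714 (1982).
3. R. W. Rollins and E. R. Hunt, Phys. Rev. Lett. **49**, 1295 (1982).
4. T. Matsumoto, L. O. Chua and S. Tanaka, Phys. Rev. A **30**, 1155 (1984).
5. R. Van Buskirk and C. Jeffries, Phys. Rev. A **31**, 3332 (1985).
6. R. M. de Moraes and S. M. Anlage, arXiv:nlin/0301009 (2003).
7. T. L. Carroll and L. M. Pecora, Phys. Rev. E **66**, 046219 (2002).
8. E. H. Hellen, arXiv:2403.17947 (2024).
9. H. Chen and Y. Li, arXiv:math/0703817 (2007).
10. A. Haraux, arXiv:1906.01298 (2019).
11. A. F. Filippov, Autom. Remote Control **41**, 1078 (1980).
12. U. Boscain, SIAM J. Control Optim. **41**, 89 (2002).
13. M. Margaliot and G. Langholz, IEEE Trans. Circuits Syst. I **50**, 227 (2003).
14. A. Yu. Levin, Dokl. Akad. Nauk SSSR **141**, 1298 (1961).
15. P. J. Holmes, J. Sound Vib. **84**, 173 (1982).
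16. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
17. K. S. Narendra and J. H. Taylor, *Frequency Domain Criteria for Absolute Stability* (Academic Press, 1973).
18. P. Penfield and R. P. Rafuse, *Varactor Applications* (MIT Press, 1962).

**Table I.** Nominal quality factors $Q=1/(2\pi f_0RC_j)$ for the circuits surveyed in Ref. [6], computed from the published $\tau_{RR}$, junction capacitance $C_j$ and $R=25\ \Omega$. The behavior reported there is given in parentheses.

| Diode | $\tau_{RR}/RC_j$ | $f_0\sim1/\tau_{RR}$ | $f_0\sim10/\tau_{RR}$ | $f_0\sim100/\tau_{RR}$ |
|---|---|---|---|---|
| 1N5400 | 3500 | 550 (chaos) | 55 (chaos) | 5.5 (no doubling) |
| 1N4007 | 1500 | 230 (chaos) | 23 (chaos) | 2.3 (no doubling) |
| 1N5475B | 78 | 12 (chaos) | 1.2 (no doubling) | 0.12 (no doubling) |
| NTE610 | 110 | 18 (chaos) | 1.8 (doubling only) | 0.18 (no doubling) |
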